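\documentclass[12pt]{amsart}
\usepackage{amssymb,enumerate}
\usepackage[margin=3cm]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cI}{\mathcal{I}}
\DeclareMathOperator{\hdim}{dim_H}
\DeclareMathOperator{\supp}{supp}

\title[The nonlinear projection theorem]{A short proof of the nonlinear version of Bourgain's projection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shmerkin's nonlinear version of Bourgain's projection theorem, both for Hausdorff dimension and in the discretized form in which the set is assumed to be non-concentrated at one scale only. As in the original proof, the linear theorem is taken as known. We apply it in a single window of scales, and handle all other scales at once by counting in the coordinates given by $d$ members of the family. The argument needs no multiscale decomposition, no regularization of measures, no entropy and no other projection theorem.
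\end{abstract}

\maketitle
\tableofcontents

\section{Introduction and statement of results}

\subsection{Projections and distance sets}

A point of $\R^d$ is determined by $d$ independent linear functionals. For this reason a set of dimension $\alpha\in(0,d)$ has many projections onto lines of dimension at least $\alpha/d$. Bourgain's projection theorem \cite{Bourgain10} improves this to $\alpha/d+\eta$, for directions drawn from any measure with power decay near hyperplanes. W.~He \cite{He20} extended the theorem to projections of higher rank, and W.~O'Regan, P.~Shmerkin and H.~Wang \cite{OSW25} found a short proof of the planar case.

Falconer's distance problem calls for estimates of the same kind for the nonlinear maps $x\mapsto|x-y|$. With this in mind, Shmerkin \cite{Shmerkin23} extended Bourgain's theorem to families of $C^2$ maps, and applied the result to pinned distances, spherical projections and incidences. His theorem has since been used for the discretized Elekes--R\'onyai problem \cite{RazZahl24}, for random walks on homogeneous spaces \cite{BenardHe24} and for a nonlinear uncertainty principle \cite{CohenDyatlov26}. This note gives a simpler proof of it.

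\subsection{The nonlinear projection theorem}

Throughout, $d\ge2$, $(\Lambda,\nu)$ is a Borel probability space and $U\subset\R^d$ is open. We are given a Borel function $F:\Lambda\times U\to\R$ such that each $F_\lambda=F(\lambda,\cdot)$ is $C^2$ with nowhere vanishing gradient, and we put
\[
\theta_x(\lambda)=\nabla F_\lambda(x)/|\nabla F_\lambda(x)|\in S^{d-1}.
\]
The letter $H$ stands for a hyperplane through the origin, and $H^{(r)}$ for its open $r$-neighborhood. For measurable $\Gamma\subset\Lambda$ with $\nu(\Gamma)>0$, we write $\theta_x\nu_\Gamma$ for the image under $\theta_x$ of the normalized restriction of $\nu$ to $\Gamma$.

The first statement is \cite[Theorem 1.3]{Shmerkin23}.

\begin{theorem}\label{thm:continuous}
There is a continuous function $\eta=\eta_d(\kappa,\alpha)>0$ of $\kappa>0$ and $\alpha\in(0,d)$ with the following property. Let $A\subset U$ be a Borel set with $\hdim A\ge\alpha$. Assume that to each $x\in A$ there correspond a set $\Lambda_x\subset\Lambda$ of positive measure and a constant $C_x$ such that
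\[
\theta_x\nu_{\Lambda_x}(H^{(r)})\le C_x r^\kappa\quad\text{for all $H$ and all }r\in(0,1].
\]
Then $\hdim F_\lambda(A)\ge\alpha/d+\eta$ for all $\lambda$ in a set of positive measure, and in particular for some $\lambda\in\supp\nu$. If $\Lambda_x=\Lambda$ for every $x$, this holds for almost all $\lambda$.
\end{theorem}

The discretized statement requires quantitative control of the maps. We say that $F_\lambda$ is \emph{$L$-tame} on $X\subset U$ if, for all $x,y\in X$,
\begin{equation}\label{eq:tame}
L^{-1}\le|\nabla F_\lambda(x)|\le L,\qquad
|F_\lambda(y)-F_\lambda(x)-\nabla F_\lambda(x)\cdot(y-x)|\le L|y-x|^2.
\end{equation}
Lebesgue measure is denoted by $|\cdot|$, and $\cN(S,m)$ counts the half-open dyadic cubes of side $2^{-m}$ that meet $S$. The second statement is \cite[Theorem 1.7]{Shmerkin23}.

\begin{theorem}\label{thm:discrete}
For each $\kappa>0$ there are $\eta,\e_0>0$, depending only on $d$ and $\kappa$, with the following property. Let $0<\e<\e_0$, let $m\ge m_0(d,\kappa,\e)$ and put $\delta=2^{-m}$. Let $X\subset U\cap[0,1)^d$ be a nonempty union of dyadic cubes of side $\delta$, on which every $F_\lambda$ is $\delta^{-\e}$-tame, and such that
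\begin{equation}\label{eq:single-scale}
|X\cap B(x,|X|^{1/d})|\le\delta^\kappa|X|\quad\text{for all }x.
\end{equation}
Assume that to each $x\in X$ there corresponds a set $\Lambda_x\subset\Lambda$ with $\nu(\Lambda_x)\ge\delta^\e$ and
\[
\theta_x\nu_{\Lambda_x}(H^{(r)})\le\delta^{-\e}r^\kappa\quad\text{for all $H$ and all }r\in[\delta,1].
\]
Then for all $\lambda$ in a set of positive measure there is $X'\subset X$ with $|X'|\ge\delta^{2\e}|X|$ such that
\begin{equation}\label{eq:conclusion}
\cN(F_\lambda X'',m)\ge\delta^{-\eta}\cN(X,m)^{1/d}
\end{equation}
whenever $X''\subset X'$ and $|X''|\ge\delta^\e|X'|$. If $\Lambda_x=\Lambda$ for every $x$, then this holds with $X'=X$ for all $\lambda$ outside a set of measure at most $\delta^\e$.
\end{theorem}

Each $\Lambda_x$ is measurable, but nothing is assumed about the dependence of $\Lambda_x$ or $C_x$ on $x$.

\begin{remark}
In \cite{Shmerkin23} the maps have bounded $C^2$ norms and gradients bounded below, and $m$ is large in terms of these bounds. The $C^2$ bound is used there through Taylor's formula for pairs of points, that is, as \eqref{eq:tame} with a fixed $L$. This is valid, for instance, when $U$ is convex or contains a neighborhood of $X$ of fixed radius. Some such reading is necessary. If $U$ could consist of disjoint small neighborhoods of the cubes of $X$, then adding a constant to $F_\lambda$ on each of them would move the images of all the cubes to the same place.
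\end{remark}

\subsection{Strategy of proof and relation to earlier work}

The proof in \cite{Shmerkin23} splits a measure into regular pieces, and then splits almost the whole range of scales into blocks on which a piece is close to a Frostman measure. In each block it applies one of three projection theorems, due to Kaufman, Falconer and Bourgain. The results are added up by a multiscale entropy inequality descending from \cite{HochmanShmerkin12,KeletiShmerkin19}. The same decomposition is used by Shmerkin and Wang \cite{ShmerkinWang22}, whose incidence theorem contains the planar linear case of Theorem~\ref{thm:discrete}. The multislicing theorem of T.~B\'enard and He \cite{BenardHe24} generalizes the nonlinear theorem and builds on it.

We use one block only. If $F_{\lambda_1},\dots,F_{\lambda_d}$ have transversal gradients, they form a local coordinate system. The size of a set is then at most the product of the sizes of its $d$ images, which gives the exponent $1/d$ with no linearization. We carry out this count in three stages: the points in a cube of side $2^{-b}$, the cubes of side $2^{-b}$ in a cube of side $2^{-a}$, and the cubes of side $2^{-a}$. The first and last stages lose essentially nothing, whatever the set looks like at those scales. It is therefore enough to find one pair $a<b\le2a$ for which Bourgain's theorem gives a gain in the middle stage. Such a pair is found by locating one maximum and one minimum.

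Several ingredients are borrowed. Linearizing between scales $2^{-a}$ and $2^{-b}$ with $b\le2a$, and choosing the scales by looking at a branching function, come from \cite{KeletiShmerkin19,Shmerkin23}. The minimum in Lemma~\ref{lem:window} is the familiar ``two-ends'' reduction. Choosing a transversal tuple at random is as in \cite{Bourgain10,He20}. The three-stage count is of Loomis--Whitney type, and is close in spirit to the submodular inequalities for covering numbers in \cite{BenardHe24} and to the two-scale estimates in \cite{ShmerkinWang22}. The simplification comes from doing this count in the nonlinear coordinates, so that the scales outside one window need not be examined.

Our only substantial input is the linear theorem, in exactly the form taken as known in \cite{Shmerkin23}. We do use the fact that it allows a non-concentration exponent much smaller than the dimension of the set, which the original proof does not need. No result of \cite{Shmerkin23} is used.

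\subsection{Structure of the paper}

Section~\ref{sec:prelim} sets notation and states the linear theorem. Section~\ref{sec:window} finds the window of scales. Section~\ref{sec:proofs} proves an estimate for finite sets, Proposition~\ref{prop:main}, and deduces both theorems from it. We do not revisit the applications or the higher rank variant in \cite[Section 6]{Shmerkin23}.

\section{Notation and preliminary results}\label{sec:prelim}

\subsection{Notation}

Logarithms are in base $2$, $\#$ denotes cardinality, and $\delta=2^{-m}$ throughout. We write $\cD_j$ for the half-open dyadic cubes of side $2^{-j}$, in $\R^d$ or in $\R$. The cube containing $x$ is $\cD_j(x)$, and the family of cubes meeting $S$ is $\cD_j(S)$, so that $\cN(S,j)=\#\cD_j(S)$. We put $\pi_\theta(x)=\theta\cdot x$. By \eqref{eq:tame}, a map that is $L$-tame on a subset of $[0,1)^d$ is $(1+\sqrt d)L$-Lipschitz on that subset.

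\subsection{Bourgain's projection theorem}

\begin{theorem}[{Bourgain \cite{Bourgain10}; see \cite[Theorem 1]{He20}}]\label{thm:bourgain}
For each $\sigma\in(0,1)$ there is $\zeta=\zeta(d,\sigma)>0$ such that the following holds for all large $k$. Let $\Delta=2^{-k}$ and $\Delta^{-\sigma}\le M\le\Delta^{\sigma-d}$. Suppose that a set $S\subset[0,1)^d$ and a probability measure $\rho$ on $S^{d-1}$ satisfy
\begin{align*}
\cN(S,k)&\ge\Delta^\zeta M,\\
\cN(S\cap R,k)&\le\Delta^{-\zeta}2^{-\sigma j}\cN(S,k)&&(0\le j\le k,\ R\in\cD_j),\\
\rho(H^{(r)})&\le\Delta^{-\zeta}r^\sigma&&(\text{all }H,\ \Delta\le r\le1).
\end{align*}
Then there is $\Theta\subset S^{d-1}$ with $\rho(\Theta)\ge1-\Delta^\zeta$ such that $\cN(\pi_\theta S',k)\ge\Delta^{-\zeta}M^{1/d}$ for all $\theta\in\Theta$ and all $S'\subset S$ with $\cN(S',k)\ge\Delta^\zeta\cN(S,k)$.
\end{theorem}

The statement in \cite{He20} uses balls rather than cubes, which changes only constant factors, and these are absorbed by decreasing $\zeta$. It also takes $M=\Delta^{-\alpha}$ with $\alpha\in(0,d)$ fixed. If $\zeta$ works for $\alpha$, then $\zeta/2$ works for every exponent within $\zeta/2$ of $\alpha$, so the uniformity in $M$ follows from the compactness of $[\sigma,d-\sigma]$.

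\section{A window of scales}\label{sec:window}

\begin{definition}
A nonempty set $P\subset[0,1)^d$ is \emph{$(m,\kappa)$-non-concentrated} if it has at most one point in each cube of $\cD_m$, and $\#(P\cap Q)\le\delta^\kappa\#P$ for every dyadic cube $Q$ whose side lies between $\delta$ and $\delta(\#P)^{1/d}$.
\end{definition}

Given $P$, we write $N=\#P$ and $n_j(x)=\#(P\cap\cD_j(x))$.

\begin{lemma}\label{lem:window}
Let $\kappa\in(0,1)$, $\sigma=\kappa/20$ and $\tau=\kappa/(10d)$, and let $m$ be large in terms of $d$ and $\kappa$. If $P$ is $(m,\kappa)$-non-concentrated, then there are a set $Y\subset P$ with $\#Y\ge m^{-5}N$, integers $a<b\le m$ with $\tau m\le b-a\le a$, and numbers $u,v\ge1$ such that:
\begin{enumerate}[\rm(i)]
\item $u\le n_a(x)<2u$ and $v\le n_b(x)<2v$ for $x\in Y$;
\item $n_j(x)\le2^{-\sigma(j-a)}n_a(x)$ for $x\in Y$ and $a\le j\le b$;
\item $2^{\sigma(b-a)}\le u/v\le2^{(d-\sigma)(b-a)}$.
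\end{enumerate}
\end{lemma}

\begin{proof}
For $0\le i<j\le m$, a cube $Q\in\cD_i$ has $2^{d(j-i)}$ subcubes in $\cD_j$. Hence at most $m^{-3}\#(P\cap Q)$ points of $P\cap Q$ satisfy $n_j(x)<m^{-3}2^{-d(j-i)}n_i(x)$. Discard such points for all $Q,i,j$; this removes at most $N/m$ points. Fix a remaining point $x$ and let $f(j)=\log(N/n_j(x))$. Then $f(0)=0$, $f(m)=\log N$, and
\begin{equation}\label{eq:lipschitz}
0\le f(j)-f(i)\le d(j-i)+3\log m\qquad(0\le i\le j\le m).
\end{equation}
Let $t=\lceil m-\frac1d\log N\rceil\in[0,m]$. Then $f(m)\le d(m-t)+d$, and non-concentration gives $f(t)\ge\kappa m$.

Put $s=\kappa/4$ and $\ell=\lfloor sm/(2d)\rfloor\ge\tau m$. Let $\varphi$ be the continuous function with $\varphi(0)=0$ that has slope $s$ on $[0,t]$ and slope $d-s$ on $[t,m]$. Let $c$ maximize $g=f-\varphi$ over $\{0,\dots,m\}$. Since $g(c)\ge g(t)\ge3sm$ and $g(m)\le sm+d$, we get from \eqref{eq:lipschitz} that
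\[
3sm\le f(c)\le dc+3\log m,\qquad 2sm-d\le g(c)-g(m)\le d(m-c).
\]
Hence $3\ell\le c\le m-\ell$. As $g(c)\ge g(c\pm\ell)$ and the slopes of $\varphi$ lie in $[s,d-s]$,
\begin{equation}\label{eq:two-sides}
f(c)-f(c-\ell)\ge s\ell,\qquad f(c+\ell)-f(c)\le(d-s)\ell.
\end{equation}

Let $b=c+\ell$, and let $a$ minimize $f(j)-sj/2$ over $\{c-\ell,\dots,c\}$. Then $\ell\le b-a\le2\ell\le a$. We claim that
\begin{equation}\label{eq:window}
f(j)-f(a)\ge\tfrac s4(j-a)\quad(a\le j\le b),\qquad f(b)-f(a)\le(d-\tfrac s4)(b-a).
\end{equation}
For $j\le c$ the first inequality follows from the choice of $a$. That choice and \eqref{eq:two-sides} also give $f(a)\le f(c-\ell)+s\ell/2\le f(c)-s\ell/2$. So for $c\le j\le b$ we have $f(j)-f(a)\ge s\ell/2\ge s(j-a)/4$. For the second inequality, \eqref{eq:lipschitz} and \eqref{eq:two-sides} give
\[
f(b)-f(a)\le d(b-a)-s\ell+3\log m\le d(b-a)-s\ell/2,
\]
and again $s\ell/2\ge s(b-a)/4$.

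Finally, let $u,v$ be the powers of $2$ for which (i) holds at $x$. The quadruple $(a,b,u,v)$ depends on $x$, but it takes only $O_d(m^4)$ values. Let $Y$ consist of the remaining points that have the most frequent value. Since $s/4>\sigma$, and $u/v$ is within a factor $2$ of $2^{f(b)-f(a)}$, claims (ii) and (iii) follow from \eqref{eq:window}.
\end{proof}

\section{Proof of main results}\label{sec:proofs}

\subsection{An estimate for finite sets}

\begin{prop}\label{prop:main}
For each $\kappa\in(0,1)$ there is $\gamma=\gamma_d(\kappa)>0$ such that the following holds for all large $m$. Let $P\subset U$ be $(m,\kappa)$-non-concentrated. For each $x\in P$, let $\Lambda_x\subset\Lambda$ satisfy $\nu(\Lambda_x)\ge\delta^\gamma$ and
\begin{equation}\label{eq:directions}
\nu\{\lambda\in\Lambda_x:\theta_x(\lambda)\in H^{(r)}\}\le\delta^{-\gamma}r^\kappa\quad\text{for all $H$ and all }r\in[\delta,1].
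\end{equation}
Assume that $F_\lambda$ is $\delta^{-\gamma}$-tame on $P$ for all $\lambda\in\bigcup_x\Lambda_x$, and let $P_\lambda=\{x\in P:\lambda\in\Lambda_x\}$. Then there is $\lambda$ such that
\[
\cN(F_\lambda P_\lambda,m)\ge\delta^{-\gamma}(\#P)^{1/d}.
\]
\end{prop}

\begin{proof}
Take $\sigma,\tau,Y,a,b,u,v$ from Lemma~\ref{lem:window} and $\zeta=\zeta(d,\sigma)$ from Theorem~\ref{thm:bourgain}. Set
\[
M=u/v,\qquad\Delta=2^{-(b-a)}\le\delta^\tau,\qquad T=\Delta^{-\zeta/2}M^{1/d}\ge1.
\]
We write $p\lessapprox q$ if $p\le\delta^{-C\gamma}q$, where $C$ depends only on $d$ and $\kappa$. Since $m$ is large in terms of $\gamma$, this notation absorbs constants and powers of $m$. It is used finitely many times, and we take $\gamma$ so small that $\delta^{-C\gamma}\le\Delta^{-\zeta/4}$ for every $C$ that occurs. This is possible because $\tau$ and $\zeta$ depend only on $d$ and $\kappa$.

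Every cube of $\cD_b(Y)$ contains at least $v$ points of $P$. Hence Lemma~\ref{lem:window}(i) and (ii) give
\begin{equation}\label{eq:children}
\cN(Y\cap R,b)\le2M\,2^{-\sigma(j-a)}\qquad(a\le j\le b,\ R\in\cD_j).
\end{equation}
For a dyadic cube $Q$, let
\[
\cI_\lambda(Q)=\cD_m\big(F_\lambda(P_\lambda\cap Q)\big).
\]
For $x\in Y$, consider the parameters for which the small cube around $x$ accounts for a large share of the image of the large one:
\[
E_x=\big\{\lambda\in\Lambda_x:\ \#\cI_\lambda(\cD_b(x))>T^{-1}\,\#\cI_\lambda(\cD_a(x))\big\}.
\]

\smallskip
\textbf{Step 1: the sets $E_x$ are small on average.} We claim that
\begin{equation}\label{eq:step1}
\sum_{x\in Y\cap Q}\nu(E_x)\le\delta^{2\gamma}u\qquad\text{for every }Q\in\cD_a(Y).
\end{equation}
Suppose this fails for some $Q$. Let
\[
S_\lambda=\{x\in Y\cap Q:\lambda\in E_x\},\qquad\Omega=\{\lambda:\#S_\lambda\ge\delta^{2\gamma}u/2\}.
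\]
The parameters outside $\Omega$ contribute at most $\delta^{2\gamma}u/2$ to the sum in \eqref{eq:step1}, and the sum has fewer than $2u$ terms. So there is $z\in Y\cap Q$ with $\nu(E_z\cap\Omega)\ge\delta^{2\gamma}/4$. By \eqref{eq:directions}, the measure $\rho=\theta_z\nu_{E_z\cap\Omega}$ satisfies $\rho(H^{(r)})\lessapprox r^\sigma$ for $r\in[\Delta,1]$. Moreover, for $\lambda\in\Omega$,
\[
M\lessapprox\#S_\lambda/(2v)\le\cN(S_\lambda,b)\le\cN(Y\cap Q,b)\le2M.
\]
Rescale $Q$ to the unit cube. By the last display, \eqref{eq:children} and Lemma~\ref{lem:window}(iii), Theorem~\ref{thm:bourgain} applies with $k=b-a$, with the copy of $Y\cap Q$ as $S$, and with the copy of any $S_\lambda$, $\lambda\in\Omega$, as $S'$. Since $\rho(\Theta)>0$, there is $\lambda\in E_z\cap\Omega$ such that $\theta=\theta_z(\lambda)$ lies in $\Theta$. Scaling back,
\begin{equation}\label{eq:large}
\cN(\pi_\theta S_\lambda,b)\ge\tfrac12\Delta^{-\zeta}M^{1/d}=\tfrac12\Delta^{-\zeta/2}T.
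\end{equation}

On the other hand, for each $R\in\cD_b(S_\lambda)$ the family $\cI_\lambda(R)$ makes up more than a fraction $1/T$ of $\cI_\lambda(Q)$. Choose a maximal collection of such cubes $R$ whose families are pairwise disjoint. It has at most $T$ members, and the family of every $R\in\cD_b(S_\lambda)$ shares an interval with that of a chosen cube. Each $F_\lambda(P\cap R)$ has diameter $\lessapprox2^{-b}$, so $F_\lambda S_\lambda$ is covered by at most $T$ intervals of length $\lessapprox2^{-b}$. By \eqref{eq:tame} and $b\le2a$,
\[
\left|\pi_\theta(x-z)-\frac{F_\lambda(x)-F_\lambda(z)}{|\nabla F_\lambda(z)|}\right|\lessapprox2^{-2a}\le2^{-b}\qquad(x\in S_\lambda).
\]
As $|\nabla F_\lambda(z)|\ge\delta^\gamma$, we conclude that $\cN(\pi_\theta S_\lambda,b)\lessapprox T$. This contradicts \eqref{eq:large}, and proves \eqref{eq:step1}.

\smallskip
\textbf{Step 2: choice of coordinates.} Each $Q\in\cD_a(Y)$ contains at least $u$ points of $P$, so \eqref{eq:step1} gives $\sum_{x\in Y}\nu(E_x)\le\delta^{2\gamma}N$. Since $\#Y\ge m^{-5}N$, at least half of the points $x\in Y$ satisfy $\nu(\Lambda_x\setminus E_x)\ge\delta^\gamma/2$.

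Fix such an $x$, and let $r=(\delta^{2\gamma}/4)^{1/\kappa}$; note that $r\ge\delta$ and $r\gtrapprox1$. By \eqref{eq:directions}, for any proper subspace of $\R^d$, the parameters $\lambda\in\Lambda_x\setminus E_x$ for which $\theta_x(\lambda)$ is at distance at least $r$ from the subspace have measure at least $\delta^\gamma/4$. Choose $\lambda_1,\dots,\lambda_d$ in turn, taking as the subspace the span of the directions already chosen. This shows that the tuples with
\begin{equation}\label{eq:transversal}
\lambda_1,\dots,\lambda_d\in\Lambda_x\setminus E_x,\qquad|\det(\theta_x(\lambda_1),\dots,\theta_x(\lambda_d))|\ge r^d
\end{equation}
have $\nu^d$-measure at least $(\delta^\gamma/4)^d$. By Fubini's theorem, there is one tuple that satisfies \eqref{eq:transversal} for all $x$ in a set $Z_0\subset Y$ with $\#Z_0\gtrapprox N$.

Let $\Phi=(F_{\lambda_1},\dots,F_{\lambda_d})$. A $d\times d$ matrix with unit rows has norm at most $\sqrt d$, so its least singular value is at least $d^{-d}$ times the absolute value of its determinant. Hence \eqref{eq:tame} and \eqref{eq:transversal} give
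\[
|\Phi(y)-\Phi(x)|\ge d^{-d}r^d\delta^\gamma|y-x|-d\,\delta^{-\gamma}|y-x|^2\qquad(x,y\in Z_0).
\]
Split $[0,1)^d$ into $\lessapprox1$ cubes of diameter at most $\frac12d^{-d-1}r^d\delta^{2\gamma}$, and let $Z$ be the largest of their intersections with $Z_0$. Then
\begin{equation}\label{eq:bilipschitz}
\#Z\gtrapprox N,\qquad|x-y|\lessapprox|\Phi(x)-\Phi(y)|\quad(x,y\in Z).
\end{equation}

\smallskip
\textbf{Step 3: counting.} For a dyadic cube $Q$, let
\[
\Pi(Q)=\{I_1\times\dots\times I_d:\ I_i\in\cI_{\lambda_i}(Q)\},
\]
a family of cubes of side $\delta$. Since $Z\subset P_{\lambda_i}$ for all $i$, this family covers $\Phi(Z\cap Q)$.

Let $Q\in\cD_a(Z)$ and $R\in\cD_b(Z\cap Q)$. The set $Z$ has at most one point in each cube of $\cD_m$, so by \eqref{eq:bilipschitz} each cube of $\Pi(R)$ contains the images of $\lessapprox1$ points of $Z$. Also, $R$ contains a point $x\in Z$, and every $\lambda_i$ lies in $\Lambda_x\setminus E_x$. Therefore
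\[
\#(Z\cap R)\lessapprox\#\Pi(R)\le T^{-d}\,\#\Pi(Q).
\]
By \eqref{eq:children} there are at most $2M$ such cubes $R$ in $Q$, so
\[
\#(Z\cap Q)\lessapprox MT^{-d}\,\#\Pi(Q)=\Delta^{d\zeta/2}\,\#\Pi(Q).
\]
It remains to sum over $Q$. Since $\Phi$ is $\lessapprox1$-Lipschitz on $P$, each cube of $\Pi(Q)$ lies within distance $\lessapprox2^{-a}$ of every point of $\Phi(Z\cap Q)$. By \eqref{eq:bilipschitz}, two cubes $Q,Q'\in\cD_a(Z)$ with $\Pi(Q)\cap\Pi(Q')\ne\varnothing$ are thus at distance $\lessapprox2^{-a}$. So each cube of $\Pi([0,1)^d)$ belongs to $\Pi(Q)$ for $\lessapprox1$ cubes $Q\in\cD_a(Z)$, and
\[
N\lessapprox\#Z\lessapprox\Delta^{d\zeta/2}\,\#\Pi([0,1)^d)=\Delta^{d\zeta/2}\prod_{i=1}^d\cN(F_{\lambda_i}P_{\lambda_i},m).
\]
Some factor in the product is therefore at least $\Delta^{-\zeta/4}N^{1/d}\ge\delta^{-\tau\zeta/4}N^{1/d}$. The proposition follows on taking $\gamma\le\tau\zeta/4$.
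\end{proof}

\begin{remark}\label{rem:continuity}
Proposition~\ref{prop:main} stays true when $\gamma$ is decreased or $\kappa$ is increased. Thus the supremum $\gamma^*(\kappa)$ of the valid $\gamma\le1$ is non-decreasing, and $\frac12\int_0^\kappa\gamma^*$ is a valid choice. So we may take $\gamma_d$ to be continuous.
\end{remark}

\subsection{Proof of Theorem \ref{thm:discrete}}

We may assume $\kappa<1$. Let
\[
\gamma=\min\{\gamma_d(\kappa/2),\kappa/4\},\qquad\eta=\gamma/4,\qquad\e_0=\gamma/20.
\]
Let $P$ be the set of centers of the cubes of $X$, and $N=\#P=\cN(X,m)$. Call an interval $I\in\cD_m$ \emph{heavy} for $\lambda$ if $\#(P\cap F_\lambda^{-1}I)>\delta^{\gamma/2}N^{1-1/d}$. For each $\lambda$ there are fewer than $\delta^{-\gamma/2}N^{1/d}$ heavy intervals. Let $\Gamma_x$ be the set of $\lambda\in\Lambda_x$ for which $F_\lambda(x)$ lies in a heavy interval. We claim that
\begin{equation}\label{eq:few-heavy}
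\sum_{x\in P}\nu(\Gamma_x)\le2\delta^\gamma N.
\end{equation}

Otherwise $P^*=\{x\in P:\nu(\Gamma_x)\ge\delta^\gamma\}$ has at least $\delta^\gamma N$ points. By \eqref{eq:single-scale}, a dyadic cube with side between $\delta$ and $\delta N^{1/d}=|X|^{1/d}$ contains $O_d(\delta^\kappa N)$ points of $P$, which is at most $\delta^{\kappa/2}\#P^*$. So $P^*$ is $(m,\kappa/2)$-non-concentrated, and Proposition~\ref{prop:main} applies to $P^*$ and the sets $\Gamma_x$. It gives a parameter with at least $\delta^{-\gamma}(\delta^\gamma N)^{1/d}\ge\delta^{-\gamma/2}N^{1/d}$ heavy intervals. This contradiction proves \eqref{eq:few-heavy}.

Let $W_\lambda$ be the set of $x\in P$ for which $F_\lambda(x)$ is not in a heavy interval. Suppose that $X''\subset X$ meets at least $\delta^{3\e}N$ of the cubes centered in $W_\lambda$. The images of the centers of these cubes occupy at least $\delta^{3\e-\gamma/2}N^{1/d}$ intervals of $\cD_m$, and each image is within $O_d(\delta^{1-\e})$ of $F_\lambda X''$. Since $\gamma/2-4\e>\eta$, the bound \eqref{eq:conclusion} holds for such $X''$.

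By \eqref{eq:few-heavy},
\[
\int\#W_\lambda\,d\nu(\lambda)\ge\sum_{x\in P}\nu(\Lambda_x\setminus\Gamma_x)\ge(\delta^\e-2\delta^\gamma)N>\delta^{2\e}N.
\]
So $\#W_\lambda\ge\delta^{2\e}N$ for a set of $\lambda$ of positive measure. For these $\lambda$, let $X'$ be the union of the cubes centered in $W_\lambda$. Any $X''\subset X'$ with $|X''|\ge\delta^\e|X'|$ meets at least $\delta^{3\e}N$ of them, which proves the first assertion.

If $\Lambda_x=\Lambda$ for all $x$, then \eqref{eq:few-heavy} reads $\int\#(P\setminus W_\lambda)\,d\nu\le2\delta^\gamma N$. Hence $\#(P\setminus W_\lambda)\le\delta^{2\e}N$ outside a set of measure at most $2\delta^{\gamma-2\e}\le\delta^\e$. For such $\lambda$, any $X''\subset X$ with $|X''|\ge\delta^\e|X|$ meets at least $(\delta^\e-\delta^{2\e})N\ge\delta^{3\e}N$ cubes centered in $W_\lambda$. This proves the second assertion. \qed

\subsection{Proof of Theorem \ref{thm:continuous}}

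Let
\[
\kappa_0=\min\Big\{\kappa,\ \frac12,\ \frac{\alpha(d-\alpha)}{4d}\Big\},\qquad\gamma=\gamma_d(\kappa_0),\qquad\eta=\gamma/2,\qquad s=\alpha/d+\eta.
\]
By Remark~\ref{rem:continuity}, $\eta$ is continuous in $(\kappa,\alpha)$. Choose $\alpha',\beta$ with $3\alpha/4<\alpha'<\beta<\alpha$ and $\alpha'/d+\gamma>s$. Frostman's lemma \cite[Theorem 8.8]{Mattila95} gives a probability measure $\mu$, compactly supported in $A$, with $\mu(B(x,r))\le Cr^\beta$ for all $x$ and $r$. After restricting, normalizing and translating, we may assume that $\mu$ is supported in a closed ball $D\subset U\cap[0,1)^d$. Each $F_\lambda$ is $m$-tame on $D$ for all large $m$. Tameness is a measurable condition on $\lambda$, since it can be tested on a countable dense subset of $D$.

For $x\in D$ let
\[
G_m(x)=\big\{\lambda:\ F_\lambda\text{ is $m$-tame on $D$, and }\mu\big(F_\lambda^{-1}\cD_m(F_\lambda(x))\big)\ge2^{-sm}\big\}.
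\]
The condition $\lambda\in G_m(x)$ is jointly measurable in $(\lambda,x)$. Let $\Lambda_0$ be the measurable set of those $\lambda$ which, for $\mu$-almost every $x$, belong to infinitely many $G_m(x)$. If $\lambda\notin\Lambda_0$, then the mass distribution principle, applied to a suitable restriction of the image of $\mu$ under $F_\lambda$, gives $\hdim F_\lambda(A)\ge s$. Both assertions of the theorem will therefore follow once we find $x\in A$ with $\nu(\Lambda_x\cap\Lambda_0)=0$.

Suppose there is no such $x$. By Fubini's theorem, for $\mu$-almost every $x$, almost every $\lambda\in\Lambda_0$ belongs to infinitely many $G_m(x)$. For these $x$, the Borel--Cantelli lemma gives $\sum_m\nu(\Lambda_x\cap G_m(x))=\infty$. So $\mu$-almost every point lies in infinitely many of the sets
\[
X_m=\{x\in\supp\mu:\ C_x\le m,\ \nu(\Lambda_x\cap G_m(x))\ge m^{-2}\}.
\]
The outer $\mu$-measures of the $X_m$ thus have infinite sum, and we can fix an arbitrarily large $m$ for which $X_m$ has outer measure at least $m^{-2}$.

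Let $N=\lceil\delta^{-\alpha'}\rceil$ and $t=\lceil m-\frac1d\log N\rceil$. Then $t\ge(1-\alpha/d)m$ and $\delta^{\kappa_0}N\ge1$. We select $N$ points of $X_m$ one at a time. At each step we avoid the cubes of $\cD_m$ that already contain a selected point, and the cubes of $\cD_t$ that already contain $\lfloor\delta^{\kappa_0}N\rfloor$ selected points. There are at most $N$ cubes of the first kind and at most $2\delta^{-\kappa_0}$ of the second. Their total $\mu$-measure is
\[
O\big(\delta^{\beta-\alpha'}+\delta^{\beta(1-\alpha/d)-\kappa_0}\big),
\]
which is less than $m^{-2}$ because both exponents are positive. So the selection can be completed, and it produces an $(m,\kappa_0)$-non-concentrated set $P\subset X_m$ with $N$ points.

Apply Proposition~\ref{prop:main} to $P$, with the sets $\Lambda_x\cap G_m(x)$ in place of $\Lambda_x$. Its hypotheses hold because $m^2\le\delta^{-\gamma}$. We obtain $\lambda$ with
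\[
\cN(F_\lambda P_\lambda,m)\ge\delta^{-\gamma-\alpha'/d}>\delta^{-s}.
\]
But by the definition of $G_m(x)$, the intervals of $\cD_m(F_\lambda P_\lambda)$ have disjoint preimages of $\mu$-measure at least $\delta^s$ each, so there are at most $\delta^{-s}$ of them. This contradiction completes the proof. \qed

\end{document}
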